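# Sharp bounds on the polarization dependence of localization in randomly layered media

Claude

*Autonomous unpublished manuscript*

We compare the attenuation of obliquely incident $S$- and $P$-polarized waves in a transparent layered dielectric of arbitrary contrast and arbitrary layer statistics. An exact variational formula is derived for the Lorentzian frequency average of the logarithm of the transmission coefficient. It shows that the ratio of the averaged attenuations of $P$- and $S$-waves lies between the smallest and largest values of $\cos^2 2\vartheta$ over the range of refraction angles $\vartheta$. This holds in every realization and for every Lorentzian width, and neither constant can be improved. The known orderings for random phases and for the integral over wavelengths are limiting cases. For two alternating dielectrics with exponentially distributed thicknesses, tighter bounds are proved at each frequency. In general the averaging cannot be dropped: there are random stacks that localize the $P$-wave but not the $S$-wave, and no spectral weight decaying faster than $\omega^{-2}$ preserves the ordering for all stacks.

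## 1. INTRODUCTION

A wave in a randomly layered medium typically decays exponentially with depth [1]. At oblique incidence the decay rate, or inverse localization length $l^{-1}$, depends on the polarization, because Fresnel reflection does [2]. For weak fluctuations of the dielectric constant, the Born approximation gives

$$l_P^{-1}\simeq\cos^2 2\vartheta\;l_S^{-1},\tag{i}$$

where $\vartheta$ is the angle of propagation in the mean medium. The suppression of the localization of $P$-waves near $\vartheta=\pi/4$ is the Brewster anomaly predicted by Sipe *et al.* [3]. Later work has extended it to metamaterials, anisotropic layers and free-electron radiation (see [4–6] and references therein).

Less is known at finite contrast. Bliokh and Freilikher [7] considered transparent layers at high frequency and assumed that the phases at the interfaces are independent and uniformly distributed. They found that

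$$l_P^{-1}\le l_S^{-1}.\tag{ii}$$

Under their assumption the interfaces contribute additively, so (ii) follows from a comparison of Fresnel coefficients. More recently, Kats [8] noted that a sum rule of Norris [9] gives the same ordering for the integral of $-\ln T$ over all wavelengths, where $T$ is the transmission coefficient. That integral does not depend on the order of the layers. Thus both results concern quantities from which the interference between different interfaces has dropped out.

In this paper we treat quantities that retain this interference, and we replace (ii) by a sharp two-sided estimate. Let $\kappa_-$ and $\kappa_+$ be the minimum and maximum of $|\cos2\vartheta|$ as $\vartheta$ runs from the smallest to the largest refraction angle in the medium. We prove that for every $\sigma>0$

$$\kappa_-^2\int_0^\infty\frac{l_S^{-1}(\omega)\,d\omega}{\omega^2+\sigma^2}\;\le\;\int_0^\infty\frac{l_P^{-1}(\omega)\,d\omega}{\omega^2+\sigma^2}\;\le\;\kappa_+^2\int_0^\infty\frac{l_S^{-1}(\omega)\,d\omega}{\omega^2+\sigma^2},\tag{iii}$$

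and that the same is true of $-\ln T$ in each finite sample. In other words, the weak-disorder law (i) holds exactly for these averages at any contrast, with $\vartheta$ replaced by some intermediate refraction angle. The orderings of [7] and [8] follow in the limits $\sigma\to\infty$ and $\sigma\to0$.

The variational formula is derived in Sec. 2 and applied in Sec. 3 to prove (iii). In Sec. 4 we obtain bounds at each frequency for a two-component telegraph medium. Sec. 5 gives examples in which (ii) is reversed.

## 2. VARIATIONAL METHOD FOR THE AVERAGED ATTENUATION

Consider $N$ lossless nonmagnetic layers, $j=1,\dots,N$, between two half-spaces, $j=0$ and $j=N+1$. Put $k_0=\omega/c$ and $n_c=k_x/k_0>0$; for incidence from vacuum, $n_c$ is the sine of the angle of incidence. We assume, as in the derivation of (ii), that all regions are transparent, $\varepsilon_j>n_c^2$. The refraction angles are given by $\sqrt{\varepsilon_j}\sin\vartheta_j=n_c$.

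With a suitable choice of signs, the tangential fields obey

$$\frac{dE}{dz}=\frac{ik_z}{Y}H,\qquad \frac{dH}{dz}=ik_zYE,\qquad k_z=k_0\sqrt{\varepsilon-n_c^2}.\tag{1}$$

The admittances are $Y_S=\sqrt{\varepsilon-n_c^2}$ and $Y_P=\varepsilon/\sqrt{\varepsilon-n_c^2}$. In terms of $x=\ln\cot\vartheta$ they are $Y_S=n_ce^x$ and $Y_P=2n_c\cosh x$. A constant factor in $Y$ can be absorbed into $H$, so we write $Y=e^X$ with

$$X_S=x,\qquad X_P=\ln\cosh x,\qquad \frac{dX_P}{dX_S}=\tanh x=\cos2\vartheta.\tag{2}$$

The phase thickness $\Delta_j=k_{zj}s_j$ of a layer of thickness $s_j$ is the same for both polarizations.

Write $E=Y^{-1/2}(A+B)$ and $H=Y^{1/2}(A-B)$, where $A$ and $B$ are the forward and backward waves. Let $q_j$ be the ratio $B/A$ just to the right of the interface between regions $j$ and $j+1$. For a wave incident from the left, continuity of $E$ and $H$ gives

$$q_N=0,\qquad q_{j-1}=\zeta_j\frac{q_j-r_j}{1-r_jq_j},\qquad \zeta_j=e^{2i\Delta_j},\qquad r_j=\tanh\frac{X_{j+1}-X_j}{2}.\tag{3}$$

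The ratio of the incident amplitude to the transmitted one is $a\exp(-i\sum\Delta_j)$, where

$$\ln a(\zeta_1,\dots,\zeta_N)=\sum_{j=0}^N\Big[\ln(1-r_jq_j)-\tfrac12\ln(1-r_j^2)\Big].\tag{4}$$

We define the attenuation by $\Lambda=-\frac12\ln T=\ln|a|\ge0$.

If all $|\zeta_j|\le1$, then all $|q_j|<1$. Hence $\ln a$ is analytic on the closed polydisc, and there

$$\big|\ln|a|\big|\le\tfrac12\sum_{j=0}^N|X_{j+1}-X_j|.\tag{5}$$

The Poisson formula therefore expresses two different averages of $\Lambda$ through the same quantity,

$$\Phi=\ln a(\rho_1,\dots,\rho_N),\qquad 0\le\rho_j<1 .$$

The first is an average over frequency at a fixed angle, for nondispersive $\varepsilon_j$. Here $\Delta_j=\omega\tau_j$ with $\tau_j>0$. The function $\ln|a|$ is bounded and harmonic for $\operatorname{Im}\omega>0$, and even on the real axis. Thus

$$\frac{2\sigma}{\pi}\int_0^\infty\frac{\Lambda(\omega)\,d\omega}{\omega^2+\sigma^2}=\Phi,\qquad \rho_j=e^{-2\sigma\tau_j}.\tag{6}$$

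For dispersive materials, the same integral is an average over a common scale factor of the thicknesses at one frequency.

The second is an average over thicknesses at a fixed frequency, as in Lloyd's model [10]. Suppose that the phases $\varphi_j=2\Delta_j$ (mod $2\pi$) are independent, with densities

$$\frac1{2\pi}\,\frac{1-\rho_j^2}{1-2\rho_j\cos\varphi_j+\rho_j^2}.\tag{7}$$

Applying the Poisson formula in each variable gives $\langle\Lambda\rangle=\Phi$. Complete phase randomization is the case $\rho_j=0$. Then $\Phi=-\frac12\sum\ln(1-r_j^2)$, which is the additive formula of [7,11].

To calculate $\Phi$ for $0<\rho_j<1$, represent the $j$th layer by an interval of length $\ell_j=-\frac12\ln\rho_j$ on an auxiliary axis $y$. The stack occupies $0<y<\ell=\sum\ell_j$, and $X(y)$ is a step function on the whole axis. We shall show that

$$\boxed{\;\Phi=\min_m\int_{-\infty}^{\infty}\left[\sqrt{\cosh^2(X-m)+\tfrac14m'^2}-1\right]dy\;}\tag{8}$$

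where $m(y)$ ranges over continuous, piecewise smooth functions with $m(-\infty)=X_0$ and $m(+\infty)=X_{N+1}$.

Setting $\Delta_j=i\ell_j$ turns Eq. (1) into

$$E'=-e^{-X}H,\qquad H'=-e^{X}E.\tag{9}$$

Take the solution with $A=e^{\ell-y}$ and $B=0$ for $y>\ell$. Both $E$ and $H$ are positive there and increase as $y$ decreases, so they are positive everywhere. For $y<0$ we have $A=ae^{\ell-y}$, and $B/A\to0$ as $y\to-\infty$.

Put $v=\ln(H/E)$, and introduce a companion function $u$. They satisfy

$$\begin{aligned}v'&=-2\sinh(X-v),& v&=X_{N+1}\ \text{ for } y>\ell,\\ u'&=2\sinh(X-u),& u&=X_0\ \text{ for } y<0.\end{aligned}\tag{10}$$

The function $u$ relaxes towards the local value of $X$ as $y$ increases, and $v$ does so as $y$ decreases. Both therefore stay in $[\min X,\max X]$, and both tend to $X_0$ at $-\infty$ and to $X_{N+1}$ at $+\infty$.

For a trial function $m$, set

$$\xi=X-m,\qquad \eta=m-v,\qquad \mathcal N^2=e^mE^2+e^{-m}H^2=2EH\cosh\eta .$$

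Eq. (9) and the Cauchy inequality give

$$-(\ln\mathcal N)'=\frac{\cosh\xi}{\cosh\eta}-\frac{m'}{2}\tanh\eta\;\le\;\sqrt{\cosh^2\xi+\tfrac14m'^2},\tag{11}$$

with equality when $m'=-2\cosh\xi\sinh\eta$. The quantity $\mathcal Ne^{y-\ell}$ tends to $\sqrt2\,a$ at $-\infty$ and to $\sqrt2$ at $+\infty$. Subtracting 1 from both sides of (11) and integrating, we find that $\Phi$ does not exceed the integral in (8).

Now choose $m=(u+v)/2$. Then $\eta=(u-v)/2$, and by Eq. (10)

$$m'=\sinh(\xi-\eta)-\sinh(\xi+\eta)=-2\cosh\xi\sinh\eta.\tag{12}$$

Equality therefore holds in (11) everywhere, and (8) is proved. We shall also use two properties of this minimizer:

$$m\pm\eta\in[\min X,\max X],\qquad \sqrt{\cosh^2\xi+\tfrac14m'^2}=\cosh\xi\cosh\eta.\tag{13}$$

Trial functions in transfer equations were used by Visser [12] to bound $T$ at a real frequency. At imaginary frequency the corresponding bound is attained. Logarithmic integrals such as (6) also occur in the Szegő theory of strings [13].

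## 3. POLARIZATION DEPENDENCE

The integral in (8) cannot increase when $X$ and $m$ are both composed with a map that does not increase distances. This is a nonlinear instance of the Beurling–Deny contraction property (see [14]). By Eq. (2), the passage from $S$- to $P$-waves is such a map, so $\Phi_P\le\Phi_S$.

The sharp constants require more work, because the integrand is not quadratic. We use the identity

$$\sinh(\ln\cosh x-\ln\cosh m)=b\,\sinh(x-m),\qquad b=\tfrac12(\tanh x+\tanh m),\tag{14}$$

which follows from $\cosh^2x-\cosh^2m=\sinh(x+m)\sinh(x-m)$. By Eq. (2), $\kappa_\pm$ are the extrema of $|\tanh x|$ on the interval $[\min x_j,\max x_j]$. The half-spaces are included in this range.

We begin with the upper bound. Write $\kappa=\kappa_+=\tanh x_+$, where $x_+=\max|x_j|$. Let $m$ be the minimizer for the $S$-wave, with its functions $\xi$ and $\eta$, and put

$$C=\cosh\xi,\qquad D=\cosh\eta,\qquad I=CD-1 .$$

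By Eq. (13), $\Phi_S=\int I\,dy$. For the $P$-wave we take the trial function $\ln\cosh m$. By Eqs. (12) and (14), its integrand is

$$I_P=\sqrt{1+b^2\sinh^2\xi+C^2\sinh^2\eta\,\tanh^2m}-1 .$$

Since $2I+I^2=\sinh^2\xi+C^2\sinh^2\eta$, the inequality $I_P\le\kappa^2I$ is equivalent to

$$(\kappa^2-b^2)\sinh^2\xi+(\kappa^2-\tanh^2m)\,C^2\sinh^2\eta\;\ge\;\kappa^2(1-\kappa^2)I^2.\tag{15}$$

For any $x',x''\in[-x_+,x_+]$ we have

$$|\tanh x'-\tanh x''|=\frac{|\sinh(x'-x'')|}{\cosh x'\cosh x''}\ge(1-\kappa^2)\,|\sinh(x'-x'')| .$$

Apply this first to the pair $x,m$, noting that

$$|b|=\max(|\tanh x|,|\tanh m|)-\tfrac12|\tanh x-\tanh m| .$$

Apply it next to the pair $|m|+|\eta|,\ |m|$, which is allowed by Eq. (13). The two results are

$$\kappa-|b|\ge\tfrac12(1-\kappa^2)|\sinh\xi|,\qquad \kappa-|\tanh m|\ge(1-\kappa^2)|\sinh\eta|.\tag{16}$$

We need two further elementary facts. First, $\kappa^2-t^2\ge\kappa^2(\kappa-|t|)$ for $|t|\le\kappa<1$. Second, $|\sinh t|^3\ge4(\cosh t-1)^2$ for all real $t$. With $s=|\sinh(t/2)|$ the latter reads $8s^3(1+s^2)^{3/2}\ge16s^4$, and it follows from $1+s^2\ge2s$.

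The left side of (15), divided by $\kappa^2(1-\kappa^2)$, is therefore at least

$$\tfrac12|\sinh\xi|^3+C^2|\sinh\eta|^3\;\ge\;2(C-1)^2+2C^2(D-1)^2\;\ge\;\big[(C-1)+C(D-1)\big]^2=I^2 .$$

This proves (15), and integration gives $\Phi_P\le\kappa_+^2\Phi_S$.

For the lower bound we may assume $\kappa_->0$, so that all $x_j$ have the same sign. Let $m_P$ be the minimizer for the $P$-wave. By Eq. (13), it can be written as $m_P=\ln\cosh m$ with $m$ in the range of $x$. Then $|b|\ge\kappa_-$ and $|\tanh m|\ge\kappa_-$. Put $Q=\sinh^2(X_P-m_P)+m_P'^2/4$. By Eq. (14), the $S$-wave integrand for the trial function $m$ is at most

$$\sqrt{1+Q/\kappa_-^2}-1\;\le\;\kappa_-^{-2}\big(\sqrt{1+Q}-1\big),$$

where the last step uses concavity. Hence $\Phi_S\le\kappa_-^{-2}\Phi_P$.

The cases $\rho_j=0$ follow by continuity. Thus, *for every transparent stack and all $\rho_j\in[0,1)$,*

$$\boxed{\;\kappa_-^2\,\Phi_S\le\Phi_P\le\kappa_+^2\,\Phi_S .\;}\tag{17}$$

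The constants are the best possible for the class of media whose refraction angles lie in a given interval. Indeed, for a stack with all angles close to some $\vartheta$ in that interval, (17) itself forces $\Phi_P/\Phi_S$ to be close to $\cos^22\vartheta$.

Eqs. (6) and (17) give the finite-sample form of (iii). Since $\Lambda\ge0$, we may also integrate over $\sigma$ with any positive measure $d\mathfrak m(\sigma)$. This yields

$$\kappa_-^2\int_0^\infty w\Lambda_S\,d\omega\le\int_0^\infty w\Lambda_P\,d\omega\le\kappa_+^2\int_0^\infty w\Lambda_S\,d\omega,\qquad w(\omega)=\int_{[0,\infty)}\frac{d\mathfrak m(\sigma)}{\omega^2+\sigma^2}.\tag{18}$$

The value $\sigma=0$ is included by monotone convergence. It corresponds to the integral over wavelengths, so (18) sharpens the comparison in [8]. The powers $w=\omega^{-p}$ with $1<p<2$ are also of this form.

Now let $\varepsilon(z)$ be any stationary piecewise constant random function with a finite mean number of interfaces per unit length. Assume that $n_c^2<\varepsilon_{\min}\le\varepsilon\le\varepsilon_{\max}$, and calculate $\kappa_\pm$ for this range. Embed a sample of length $L$ in a medium from the same range, and define

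$$l^{-1}(\omega)=\lim_{L\to\infty}\frac{\langle\Lambda(\omega)\rangle}{L}.$$

The limit exists by subadditivity, since $\Lambda$ differs by a bounded amount from the logarithm of the norm of the transfer matrix. By Eq. (5), $\langle\Lambda\rangle/L$ is bounded uniformly in $\omega$ for large $L$. Dominated convergence in (6) then proves (iii). No independence of the layers has been used.

At a fixed frequency, Eq. (7) gives

$$\kappa_-^2\,l_S^{-1}\le l_P^{-1}\le\kappa_+^2\,l_S^{-1}\tag{19}$$

whenever the phases have the densities (7) conditionally on the $\varepsilon_j$ and $\rho_j$. These parameters may be random and arbitrarily correlated. The case $\rho_j=0$ is the model of [7]. Even there, (19) is stronger than (ii), because $\kappa_+<1$ at every oblique angle.

As an example, take $n_c^2=\varepsilon_{\min}\varepsilon_{\max}/(\varepsilon_{\min}+\varepsilon_{\max})$. Since $\cos2\vartheta=1-2n_c^2/\varepsilon$, we obtain

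$$\frac{\Phi_P}{\Phi_S}\le\left(\frac{\varepsilon_{\max}-\varepsilon_{\min}}{\varepsilon_{\max}+\varepsilon_{\min}}\right)^2.\tag{20}$$

This guarantees a depth for the Brewster minimum that is independent of the distribution and arrangement of the materials. For refractive indices between 1 and 1.5 the ratio is at most $25/169$, at an angle of incidence from vacuum of $\arctan1.5$. Conversely, the lower bound in (17) shows that $\Phi_P/\Phi_S$ can be close to zero only if the range of refraction angles comes close to $\pi/4$.

## 4. TWO-COMPONENT MEDIUM AT A FIXED FREQUENCY

Let two transparent dielectrics alternate, with independent exponentially distributed thicknesses of means $s_1$ and $s_2$. Exact solutions for telegraph disorder have a long history [1,15,16]. We derive the one we need in a form that isolates the dependence on the Fresnel coefficient, and then prove two monotonicity properties of it.

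Let $r=|r_j|>0$ and $R=r^2$, and define

$$\nu_{1,2}=\frac1{2k_{z1,2}\,s_{1,2}},\qquad \nu_\pm=\nu_1\pm\nu_2,\qquad \alpha=i\nu_1,\qquad \beta=i\nu_2 .$$

Only $R$ depends on the polarization. In layers of the first kind $\langle\zeta^n\rangle=\alpha/(\alpha+n)$, and in those of the second kind $\langle\zeta^n\rangle=\beta/(\beta+n)$.

The signs of $r_j$ alternate. With $p_j=q_j\operatorname{sgn}r_j$, Eqs. (3) and (4) become

$$p_{j-1}=\zeta_j\,\mu(p_j),\qquad \ln a=\sum_jg(p_j),\qquad \mu(p)=\frac{r-p}{1-rp},\qquad g(p)=\ln\frac{1-rp}{\sqrt{1-R}} .$$

Here $\zeta_j$ is independent of $p_j$. Note that $\mu(\mu(p))=p$ and $g(\mu(p))=-g(p)$.

Suppose that, for some constant $\Gamma$, the equation

$$V'+\frac\alpha pV+\beta\frac{\mu'}{\mu}(V+\Gamma)=g'\tag{21}$$

has a solution that is analytic in $|p|<1/r$ and vanishes at $p=0$. Define

$$U_1=\alpha\int_0^p\frac{V(t)}{t}\,dt,\qquad f_1=U_1+\frac{pU_1'}{\alpha},\qquad U_2=(f_1-g)\circ\mu,\qquad f_2=U_2+\frac{pU_2'}{\beta}.$$

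These functions are analytic near the closed unit disc. Averaging their Taylor series gives $\langle f_k(\zeta p)\rangle=U_k(p)$ for a layer of kind $k$.

Differentiate the relation $U_2\circ\mu=U_1+V-g$ and use (21). This gives $f_2\circ\mu=U_1-g-\Gamma$. Consequently

$$g+U_1\circ\mu=f_2+\Gamma,\qquad g+U_2\circ\mu=f_1 .$$

If layer $j$ is of the first kind, these two identities imply

$$\langle g(p_j)+g(p_{j-1})\rangle=\Gamma+\langle f_2(p_j)\rangle-\langle f_2(p_{j-2})\rangle .$$

The sum over pairs of layers telescopes, and $f_2$ is bounded. Hence $l^{-1}=\operatorname{Re}\Gamma/(s_1+s_2)$.

To solve (21), substitute $V=W-\Gamma p/r$ and put $\Psi=p^\alpha\mu^\beta$. The equation becomes

$$(\Psi W)'=\Psi h,\qquad h=\frac{(1+\alpha)\Gamma}{r}+\frac{\beta(1-R)\Gamma-R}{r(1-rp)} .$$

Its only singular points in $|p|<1/r$ are $0$ and $r$. The solution $\Psi^{-1}\int_0^p\Psi h$ is analytic and zero at $p=0$. The solution $\Psi^{-1}\int_r^p\Psi h$ is analytic and zero at $p=r$. They coincide, and so give the required function, if $\int_0^r\Psi h\,dp=0$. This condition reads

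$$\Gamma\left[(1+\alpha)\int_0^r\Psi\,dp+\beta(1-R)\int_0^r\frac{\Psi\,dp}{1-rp}\right]=R\int_0^r\frac{\Psi\,dp}{1-rp}.\tag{22}$$

For $\operatorname{Re}\alpha,\operatorname{Re}\beta>0$, the identity $\int_0^r[(r-p)\Psi]'dp=0$ shows that the bracket equals $r\alpha\int_0^r\Psi\,dp/p$. We evaluate this integral and the right side of (22) by Euler's formula for the hypergeometric function $F$, and continue analytically to imaginary $\alpha$ and $\beta$. The result is

$$\Gamma=\frac{R\,F(\alpha+1,\beta+1;\alpha+\beta+2;R)}{(\alpha+\beta+1)\,F(\alpha,\beta;\alpha+\beta+1;R)}=\frac{R}{\alpha\beta}\,\frac{d}{dR}\ln F(\alpha,\beta;\alpha+\beta+1;R).$$

We show below, independently, that the denominator does not vanish. Therefore

$$l^{-1}=\frac{\gamma(R)}{s_1+s_2},\qquad \gamma=-\frac{R}{2\nu_1\nu_2}\frac{J'(R)}{J(R)},\qquad J=\big|F(i\nu_1,i\nu_2;1+i\nu_+;R)\big|^2.\tag{23}$$

Let $\Theta=R\,d/dR$. By the hypergeometric equation, $\psi=R^{i\nu_+/2}F$ satisfies the real equation

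$$\Theta^2\psi+\Omega\psi=0,\qquad \Omega=\frac{\nu_+^2}{4}+\frac{\nu_1\nu_2R}{1-R}.$$

Hence $J=|\psi|^2$ obeys $\Theta^3J+4\Omega\,\Theta J+2(\Theta\Omega)J=0$. Write $J=\sum J_nR^n$ with $J_0=1$, and introduce

$$K_n=\sum_{j<n}(n+j)J_j,\qquad G_n=\sum_{j<n}(n-j)J_j,\qquad Z_n=\sum_{j\le n}J_j .$$

The third-order equation gives

$$n(n^2+\nu_+^2)J_n=-2\nu_1\nu_2K_n.\tag{24}$$

Put $e_n=K_n+2nJ_n$. Eq. (24) and the definitions imply

$$e_n=\frac{n^2+\nu_-^2}{n^2+\nu_+^2}K_n,\qquad Z_n=\frac{e_n+G_n}{2n},\qquad K_{n+1}=e_n+Z_n,\qquad G_{n+1}=G_n+Z_n.\tag{25}$$

Since $K_1=G_1=1$, induction shows that all these numbers are positive. By Eq. (24), $J_n<0$ for $n\ge1$. Moreover, $RJ/(1-R)^2=\sum G_nR^n$. Thus $J$ is positive and decreasing on $0\le R<1$, and

$$\gamma(R)=\frac1{J(R)}\sum_{n\ge1}\frac{K_nR^n}{n^2+\nu_+^2}.\tag{26}$$

It follows that $\gamma(R)/R$ *increases* with $R$. As a check, in the high-frequency limit $\nu_{1,2}\to0$ we have $J\to1$ and $K_n\to n$. Then $\gamma\to-\ln(1-R)$, in agreement with [7,11].

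For an estimate in the opposite direction, rewrite (26) as

$$\frac{(1-R)^2}{R}\,\gamma(R)=\frac{\sum\lambda_nG_nR^n}{\sum G_nR^n},\qquad \lambda_n=\frac{K_n}{(n^2+\nu_+^2)G_n}.\tag{27}$$

By Eq. (25), $\lambda_{n+1}=M_n(\lambda_n)$, where

$$M_n(\lambda)=\frac{(2n+1)(n^2+\nu_-^2)\lambda+1}{\big[2n+1+(n^2+\nu_-^2)\lambda\big]\big[(n+1)^2+\nu_+^2\big]} .$$

For $n\ge1$ this function increases on $\lambda>0$. The condition $M_n(\lambda)\le\lambda$ is equivalent to

$$(n^2+\nu_-^2)\big[(n+1)^2+\nu_+^2\big]\lambda^2+(2n+1)(2n+1+4\nu_1\nu_2)\lambda\ge1.\tag{28}$$

Both coefficients in (28) grow with $n$. The positive value $\lambda_n^*$ at which equality holds therefore decreases with $n$. Direct substitution gives $\lambda_1=(1+\nu_+^2)^{-1}=\lambda_0^*\ge\lambda_1^*$. If $\lambda_n\ge\lambda_n^*$, then

$$\lambda_n\ge M_n(\lambda_n)=\lambda_{n+1}\ge M_n(\lambda_n^*)=\lambda_n^*\ge\lambda_{n+1}^* .$$

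By induction, the sequence $\lambda_n$ is nonincreasing. Applying $\Theta$ to the right side of (27) gives the covariance of $n$ and $\lambda_n$ with the positive weights $G_nR^n$, and this covariance is nonpositive. Hence $(1-R)^2\gamma(R)/R$ *does not increase* with $R$.

It remains to compare the polarizations. The Fresnel formulas give

$$\frac{R_P}{R_S}=\tanh^2\frac{x_1+x_2}{2}=\frac{\cos^2(\vartheta_1+\vartheta_2)}{\cos^2(\vartheta_1-\vartheta_2)}<1 .$$

Also $4R/(1-R)^2=\sinh^2(X_1-X_2)$. By Eq. (14), the ratio of the $P$- and $S$-values of this quantity is $\frac14(\cos2\vartheta_1+\cos2\vartheta_2)^2$. The two monotonicity properties now show that, *at every frequency and for all mean thicknesses,*

$$\boxed{\;\cos^2(\vartheta_1+\vartheta_2)\cos^2(\vartheta_1-\vartheta_2)\;\le\;\frac{l_P^{-1}}{l_S^{-1}}\;\le\;\frac{\cos^2(\vartheta_1+\vartheta_2)}{\cos^2(\vartheta_1-\vartheta_2)} .\;}\tag{29}$$

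Both bounds lie in $[\kappa_-^2,\kappa_+^2]$, so (19) holds for this medium without any averaging over frequency. They vanish at the Brewster angle, $\vartheta_1+\vartheta_2=\pi/2$, and both reduce to (i) at weak contrast.

## 5. REVERSAL OF THE POLARIZATION EFFECT

We now show that the main restrictions on (iii) are needed.

First, inequality (ii) can fail at a fixed frequency, even for two transparent dielectrics with independent thicknesses. Take any contrast and any oblique angle other than the Brewster angle. Give every layer of the second kind the phase thickness $\pi/4$. In the amplitudes of the first medium, the transfer matrix of such a layer is

$$O(\delta/2)\,e^{h\sigma_y}\,O(\delta/2),\qquad O(\varphi)=e^{-i\varphi\sigma_z},\qquad \tan\delta=\cosh(X_2-X_1),\qquad \sinh h=\frac{\sinh(X_2-X_1)}{\sqrt2},$$

where $\sigma_y$ and $\sigma_z$ are Pauli matrices and $\pi/4<\delta<\pi/2$. Let the layers of the first kind have phase thickness $\pi-\delta_S$ or $3\pi/2-\delta_S$, independently and with equal probabilities. Up to signs and boundary factors, the transfer matrix of the stack is then a product of independent factors

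$$O(\chi)\,e^{h\sigma_y}\quad\text{or}\quad O(\chi+\pi/2)\,e^{h\sigma_y},\qquad \chi=\delta-\delta_S .$$

For the $S$-wave, $\chi=0$. Commuting $O(\pi/2)$ through $e^{h\sigma_y}$ changes the sign of $h$. The product is therefore a unitary matrix times $e^{kh\sigma_y}$, where $k$ performs a simple random walk. Hence $\langle\Lambda_S\rangle=O(\sqrt N)$ and $l_S^{-1}=0$. This is the cancellation familiar from the band center of a chain with off-diagonal disorder [17].

For the $P$-wave, $|X_2-X_1|$ is smaller but nonzero, so $h\ne0$ and $0<|\chi|<\pi/4$. We use Furstenberg's theorem [18]. It states that a product of independent, identically distributed, bounded matrices in $SL(2,\mathbb R)$ has a positive Lyapunov exponent if the group they generate is noncompact and preserves no line or pair of lines.

In a real basis, $O(\varphi)$ is a rotation through $\varphi$ and $e^{h\sigma_y}$ is a symmetric stretch. The group contains the rotation through $\pi/2$. An invariant scalar product would thus have to be Euclidean, which the stretch excludes, so the group is noncompact. The same rotation excludes an invariant line and forces an invariant pair of lines to be orthogonal. The stretch keeps such a pair orthogonal only if it consists of the principal axes, and $O(\chi)$ does not preserve those. Therefore

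$$l_S^{-1}=0<l_P^{-1}.\tag{30}$$

A long sample of this medium polarizes the transmitted radiation in the direction opposite to that implied by (ii). Multiples of $\pi$ can be added to all phase thicknesses, so the effect also occurs for layers that are many wavelengths thick.

Second, the $\omega^{-2}$ tail of the weight in (18) cannot be made steeper. Let $w\ge0$ be any integrable weight with $\int w\,d\omega>0$ and $\omega^2w(\omega)\to0$ as $\omega\to\infty$. Use units with $c=1$ and put $n_c^2=t$. Place two transparent layers in vacuum, one with $\varepsilon=t(1+t)$ and thickness $s$, the other with $\varepsilon=1/t$ and thickness $t$.

As $t\to0$, their transfer matrices for $(E,H)$ tend to

$$\begin{pmatrix}1&-i\omega s\\0&1\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}1&0\\-i\omega&1\end{pmatrix}$$

for the $S$-wave. For the $P$-wave the first matrix tends to the identity, and the second has the same limit as for the $S$-wave. In this limit

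$$\frac{T_P}{T_S}=\frac{4+\omega^2(1-s)^2+\omega^4s^2}{4+\omega^2}\le1+\omega^2s^2-\frac{2s\omega^2}{4+\omega^2}.$$

By the concavity of the logarithm,

$$2\int_0^\infty w(\Lambda_S-\Lambda_P)\,d\omega\le\int_0^\infty w\ln(1+\omega^2s^2)\,d\omega-2s\int_0^\infty\frac{w\,\omega^2\,d\omega}{(4+\omega^2)(1+\omega^2s^2)}.\tag{31}$$

For any $\omega_1$, the first term on the right is at most $s^2\omega_1^2\int w\,d\omega+\pi s\sup_{\omega>\omega_1}\omega^2w$. It is therefore $o(s)$ as $s\to0$. The subtracted term is asymptotic to a positive multiple of $s$. Thus (31) is negative for small $s$.

At fixed $s$, the matrix elements are $O(1+\omega)$ uniformly for small $t$. Hence $0\le\Lambda\le\mathrm{const}\cdot\ln(2+\omega)$, and by dominated convergence the negative sign persists for small $t>0$. So *for every such weight there is a transparent stack in which the $P$-wave has the larger averaged attenuation.* In particular, no average over a finite frequency band orders the polarizations for all stacks.

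Finally, transparency is necessary, as the standard formula for frustrated total internal reflection shows [2]. For one layer with $\varepsilon_2<n_c^2$ between half-spaces with $\varepsilon_1>n_c^2$,

$$T^{-1}=1+\tfrac14\big(|Y_1/Y_2|+|Y_2/Y_1|\big)^2\sinh^2(|k_{z2}|s).$$

This gives $T_P<T_S$ at all frequencies when $n_c^2>2\varepsilon_1\varepsilon_2/(\varepsilon_1+\varepsilon_2)$.

## 6. CONCLUSION

The Lorentzian average of the attenuation of a transparent layered medium is the minimum of the explicit functional (8). Because the two polarizations are related by the map $x\mapsto\ln\cosh x$, the ratio of their averaged attenuations lies between the extreme values of $\cos^22\vartheta$. These bounds are sharp. They hold for each realization, at any contrast and on any frequency scale, and they contain the random-phase ordering and the ordering of the wavelength integrals as limiting cases.

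At a single frequency, the bounds hold for the phase distributions (7) and, in the stronger form (29), for the two-component telegraph medium. For general thickness statistics the ordering can be completely reversed. We have not determined whether it holds at every frequency for independent, identically distributed exponential thicknesses when the dielectric constants are drawn independently from three or more values.
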